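\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Stability under sheaves for predicative toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{rem}[proposition]{Remark}
\newenvironment{proof}{\noindent{\bf Proof:} }{\nopagebreak\hfill$\Box$\medskip}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\PSh}{{\rm PSh}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\y}{{\bf y}}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract:} We show that $\Pi W$-pretoposes are not stable under internal sheaves. In our example, the sheaves over formal Baire space do not form a pretopos, and the sheaves over a closed subspace of the point lack a W-type. Given infinitely many inaccessible cardinals, the example can be made a stratified pseudotopos. On the positive side, all categories of sheaves over a $\Pi W$-pretopos have W-types precisely when they all have an initial object. This replaces the axiom of multiple choice in the known stability theorem by a necessary and sufficient condition.
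\end{quote}

\section{Introduction}

Many logical applications of topos theory rest on a closure property: the sheaves for an internal site in a topos form a topos again. It allows forcing to be carried out over an arbitrary base and to be iterated. Predicative systems, such as Martin-L\"of type theory and constructive set theory, call for a substitute for toposes without a subobject classifier, and one would like it to have the same closure property.

Moerdijk and Palmgren proposed two candidates: $\Pi W$-pretoposes \cite{MP00}, and stratified pseudotoposes \cite{MP02}, which carry a hierarchy of universes. They treated sheaves over the latter under an extra hypothesis, the axiom of multiple choice. Van den Berg \cite{B05} lists five notions of predicative topos, and his main theorems assert stability under sheaves for the three that include a collection or choice axiom. The other two are the $\Pi W$-pretoposes and the stratified pseudotoposes as such. For these the problem was left open, for want of a construction of sums and quotients of sheaves.

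A second obstacle appeared when van den Berg and Moerdijk \cite{BM08} noticed that W-types in sheaves are not computed as in presheaves, contrary to a claim in \cite{MP00} on which \cite[Corollary 5.1]{B05} relies. The corrected construction \cite{BM12a,BM14} again uses multiple choice. The best stability theorem known to us is that of \cite{B12}, for $\Pi W$-pretoposes satisfying the weak form of this axiom known as WISC. That hypothesis excludes some toposes \cite{B12,Roberts}. The introduction of \cite{B12} singles out two statements for which no proof without choice had been found:
\begin{enumerate}
\item[(i)] inductively generated formal spaces are set-presented;
\item[(ii)] the sheaves over a set-presented formal space have W-types.
\end{enumerate}
Van den Berg doubts there that these can be proved in an arbitrary $\Pi W$-pretopos, and expects their unprovability to be very hard to establish.

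We settle these questions. Our results are as follows.
\begin{enumerate}
\item There is a $\Pi W$-pretopos in which the sheaves over formal Baire space do not form a pretopos, and in which the sheaves over a closed subspace of the point do not have all W-types (Theorem \ref{main1}). So $\Pi W$-pretoposes are not stable under sheaves, and both (i) and (ii) can fail.
\item If there are infinitely many inaccessible cardinals, the same happens in a stratified pseudotopos (Theorem \ref{main2}). So universes cannot take the place of the collection axiom in \cite{B05}. We do not know whether the inaccessibles can be avoided.
\item All categories of sheaves over a $\Pi W$-pretopos have W-types if and only if they all have an initial object (Theorem \ref{wtypes}). Consequently, the $\Pi W$-pretoposes whose categories of sheaves are all pretoposes form a class that is stable under sheaves, and it is the largest such class (Corollary \ref{largest}). It contains the categories of \cite{B12} as well as all toposes with a natural number object.
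\end{enumerate}

The counterexamples exploit a difference between W-types and other inductive definitions. Over a space with an open generic point, the number of steps needed to generate a W-type is controlled by the stalk at that point, whereas generating a cover can take far longer. A suitable Yoneda embedding preserves the inductions shorter than a cardinal $\theta$ and cuts the others off at $\theta$. In a restricted product along this embedding, the short inductions have solutions and the long ones do not.

Several other works are close to ours. Swan \cite{Swan} and Fiore, Pitts and Steenkamp \cite{FPS} construct quotient inductive types from WISC. Blass \cite{Blass} showed, assuming large cardinals, that free infinitary algebras need not exist in ZF; this cannot decide our question, since every topos has sheafification. Formal Baire space cannot be proved to be set-presented in CZF \cite{BM12b}, but that theory lacks W-types. We borrow the description of sheaves as null objects from \cite{RSS}, and the idea of finding W-types inside M-types from \cite{B13}. The use of representable maps as small maps goes back, in the form needed here, to the ideal models of \cite{ABSS}.

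\section{Notions of predicative topos}

\subsection{Categorical background}

A \emph{$\Pi$-pretopos} is a locally cartesian closed pretopos. We use its internal logic freely; this has unique choice, but no other choice principle. A map $f:B\to A$ determines the polynomial functor $P_f(Y)=\Sigma_{a\in A}Y^{B_a}$. Its initial algebra is the \emph{W-type} of $f$ and its final coalgebra is the \emph{M-type} of $f$. Either one is a fixed point of $P_f$, and we write $\sup(a,t)$ for the element corresponding to $(a,t)$.

A \emph{$\Pi W$-pretopos} is a $\Pi$-pretopos with all W-types. It has a natural number object $N$. By the \emph{$\Pi W$-structure} we mean finite limits, finite sums, quotients of equivalence relations, the functors $\Pi_f$ and W-types. A full subcategory of a $\Pi W$-pretopos that is closed under this structure is again a $\Pi W$-pretopos. We need two known results.

\begin{theorem}\label{known}
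Let $\bf E$ be a $\Pi W$-pretopos.
\begin{enumerate}
\item {\rm \cite{AAG,BDM}} Every map in $\bf E$ has an M-type.
\item {\rm \cite[Theorem 4.1]{B05}} For every internal category $\bf C$, the category $\PSh_{\bf E}({\bf C})$ of internal presheaves is a $\Pi W$-pretopos.
\end{enumerate}
\end{theorem}

In a Grothendieck topos, the M-type of $f$ is the limit of the sequence $1\leftarrow P_f1\leftarrow P_f^21\leftarrow\cdots$. Since $P_f$ preserves monos, it acts on the subobjects of any fixed point $M\cong P_fM$. The subobjects
\[ W_\alpha=\bigcup_{\beta<\alpha}P_f(W_\beta)\subseteq M \]
form the \emph{initial chain} of $P_f$, which up to isomorphism does not depend on $M$. The chain is eventually stationary, and its final value is the W-type \cite{Adamek}. This construction commutes with pullback between slices.

\subsection{Small maps}

The following definitions are those of \cite{MP02,B05}. They are needed only in Section \ref{strat}.

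\begin{definition}
A class $S$ of maps in a $\Pi W$-pretopos $\bf E$ is a \emph{class of small maps} if:
\begin{itemize}
\item[S1] it is stable under pullback;
\item[S2] it contains every map whose pullback along some epi lies in $S$;
\item[S3] it is closed under binary sums;
\item[S4] for $f\in S$, we have $g\in S$ if and only if $fg\in S$;
\item[S5] for each $X$, the full subcategory $S_X\subseteq{\bf E}/X$ on the maps in $S$ is closed under the $\Pi W$-structure;
\item[S6] there is a \emph{universal} map $\pi:E\to U$ in $S$: each $f\in S$ becomes a pullback of $\pi$ after pulling back along some epi.
\end{itemize}
An object $X$ is \emph{$S$-small} if $X\to1$ lies in $S$.
\end{definition}

For $f:B\to A$, the condition in S6 says that the projection
\begin{equation}\label{cover}
\{(a,v,i)\mid a\in A,\ v\in U,\ i:B_a\cong E_v\}\longrightarrow A
\end{equation}
is epi, and this map can then serve as the required epi. It is built from $f$ and $\pi$ using only finite limits and $\Pi$.

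\begin{definition}
A \emph{stratified pseudotopos} is a $\Pi W$-pretopos with classes of small maps $S_0\subseteq S_1\subseteq\cdots$ that together contain all maps, such that each $S_n$ has a specified universal map with $S_{n+1}$-small codomain.
\end{definition}

Call a class of maps \emph{local} if it contains every map whose pullbacks along the members of some epimorphic family belong to it. The next lemma is well known (compare \cite{MP02,BM12a}).

\begin{lemma}\label{nusmall}
Consider the sheaves on an ordinary site, and let $\nu$ be an inaccessible cardinal larger than the site. Call a map \emph{$\nu$-small} if all fibres of all its components have fewer than $\nu$ elements. The $\nu$-small maps form a local class of small maps. It has a universal map whose codomain is $\nu'$-small for every inaccessible $\nu'>\nu$.
\end{lemma}
\begin{proof}
The fibre over a section embeds in the product of the fibres over its restrictions along a covering sieve. This gives locality, and hence S2 and S3. Axioms S1 and S4 are checked componentwise. For S5 we may assume by locality that $X$ is a sheafified representable. Then $S_X$ consists of the sheaves over $X$ with fewer than $\nu$ sections in all. These are closed under finite colimits, $\Pi$, countable limits and subobjects, and hence under W-types. Finally, up to isomorphism there are at most $\nu$ small maps into sheafified representables, and their sum is universal.
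\end{proof}

\section{Sites}

\subsection{Sites and two examples}

As in \cite{B05}, a \emph{site} in a $\Pi W$-pretopos $\bf E$ is an internal category $\bf C$ with an internally indexed collection of covering families $(c_k\to c)_{k\in K}$, subject to one axiom in the internal logic:
\begin{description}
\item[(C)] Given a covering family of $c$ and an arrow $g:d\to c$, there is a covering family of $d$ each of whose members, composed with $g$, factors through a member of the given family.
\end{description}
We write $\Sh_{\bf E}({\bf C})$ for the category of sheaves. A \emph{subterminal sheaf}, that is, a subobject of $1$ in this category, is a subobject $Z$ of the object of objects $C_0$ with two properties. It contains the domain of any arrow whose codomain it contains. And it contains $c$ whenever it contains the domains of all members of some covering family of $c$.

\emph{Formal Baire space} is the following site. Its underlying poset is the object $L$ of finite lists of natural numbers, with $t\le s$ if $t$ extends $s$. Each $s$ has a single covering family, consisting of its one-step extensions $sn$. For $Z\subseteq L$ put
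\[ \partial Z=\{s\mid\forall n\in N\ (sn\in Z)\}, \]
and call $Z$ \emph{monotone} if it is closed under extension. The subterminal sheaves are the monotone $Z$ with $\partial Z\subseteq Z$.

The \emph{closed site} of a subobject $u\subseteq1$ has the terminal category as its underlying category. Its object of covering families is $1+u$. The first summand indexes the family $\{{\rm id}\}$ and the second the empty family. This is a set-presented formal space, the closed subspace of the point complementary to $u$. Its sheaves are the objects $Y$ with $Y\times u\cong u$. It has a left exact associated sheaf functor, which sends $Y$ to the pushout of $Y\leftarrow Y\times u\to u$. So its sheaves form a $\Pi$-pretopos with a natural number object.

\subsection{Null objects and iterated sites}

View a mono $\rho:R\to I$ in a $\Pi$-pretopos as a family of propositions $(R_i)_{i\in I}$. An object $Y$ is \emph{$\rho$-null} if, internally, the constant-function map $Y\to Y^{R_i}$ is bijective for every $i$. A proposition $\varphi$ is null just when $R_i\to\varphi$ implies $\varphi$ for every $i$; we then call it \emph{closed}. A subobject is closed if membership in it is.

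The following facts are immediate in the internal logic. Any product of null objects is null. Equality on a null object is closed. If $Z$ and all $Y_z$ are null, then so is $\Sigma_{z\in Z}Y_z$. Hence the fibres of a map between null objects are null, and the null objects are closed under finite limits and $\Pi$. In particular, they form a locally cartesian closed category, whose polynomial functors are restrictions of the ambient ones.

\begin{lemma}\label{null}
The categories of sheaves for sites with underlying category $\bf C$ are exactly the categories of $\rho$-null objects for monos $\rho$ in $\PSh_{\bf E}({\bf C})$.
\end{lemma}
\begin{proof}
Given $\rho$, let $i\in I(c)$ index the sieve of all $g:d\to c$ with $i\cdot g\in R(d)$. These sieves are stable under pullback, so (C) holds. At $(c,i)$, the map $Y\to Y^{R_i}$ sends an element of $Y(c)$ to the matching family it induces on this sieve. So the null objects are the sheaves.

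Conversely, given a site, let $\rho$ be the sum, over the object of covering families, of the inclusions of the generated sieves into their representables. Then $Y$ is null when it satisfies the sheaf condition for all pullbacks of these sieves. By (C), each such pullback contains a covering family. A sheaf satisfies the sheaf condition for any sieve containing a covering family \cite[Section C2.1]{Elephant}, so again the null objects are the sheaves.
\end{proof}

\begin{lemma}\label{iterate}
Let $\rho$ be a mono in ${\bf P}=\PSh_{\bf E}({\bf C})$, with category of null objects $\bf S$. Let $\bf D$ be an internal category in $\bf P$ and $\sigma$ a mono in $\PSh_{\bf P}({\bf D})$. The $\sigma$-null presheaves $Y$ with all fibres $Y(d)$ $\rho$-null form a category equivalent to the sheaves for a site in $\bf E$. If $\bf D$ and $\sigma$ lie in $\bf S$, this is the category of $\sigma$-null objects of $\PSh_{\bf S}({\bf D})$.
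\end{lemma}
\begin{proof}
We have $\PSh_{\bf P}({\bf D})\simeq\PSh_{\bf E}({\bf C}\rtimes{\bf D})$, where ${\bf C}\rtimes{\bf D}$ is the Grothendieck construction; the usual proof \cite[Section C2.5]{Elephant} needs only finite limits. Let $\Delta\rho$ be the map of constant presheaves on $\bf D$ given by $\rho$. Exponentials with a constant exponent are computed fibrewise, so $Y$ is $\Delta\rho$-null precisely when its fibres are $\rho$-null. The objects in question are thus the $(\Delta\rho+\sigma)$-null ones, and Lemma \ref{null} applies.

If $\bf D$ lies in $\bf S$, the fibres of $Y$ are null just when its total object is. So $\PSh_{\bf S}({\bf D})$ is the category of $\Delta\rho$-null objects. As this is closed under finite limits and $\Pi$, being $\sigma$-null means the same there as in $\PSh_{\bf P}({\bf D})$.
\end{proof}

\section{Categories of sheaves}

We begin with the positive results. They show that W-types need no hypothesis of their own, provided that one considers all sites at once.

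\begin{theorem}\label{wtypes}
For a $\Pi W$-pretopos $\bf E$ the following are equivalent.
\begin{enumerate}
\item Every site in $\bf E$ has a least subterminal sheaf.
\item For every site $\bf C$ in $\bf E$, the category $\Sh_{\bf E}({\bf C})$ has an initial object.
\item For every site $\bf C$ in $\bf E$, the category $\Sh_{\bf E}({\bf C})$ has all W-types.
\end{enumerate}
\end{theorem}
\begin{proof}
The W-type of $1\to1$ is an initial object, so (3) implies (2). An initial object in a cartesian closed category is subterminal, so (2) implies (1).

Assume (1). Write $\Sh_{\bf E}({\bf C})$ as the category of $\rho$-null objects in ${\bf P}=\PSh_{\bf E}({\bf C})$, and let $f:B\to A$ be a map between null objects. By Theorem \ref{known}, $f$ has an M-type $M$ in $\bf P$. We argue in the internal logic of $\bf P$.

\emph{The object $M$ is null} (compare \cite[Section 5]{BDM}). We make $M'=\Sigma_{i\in I}M^{R_i}$ into a coalgebra. Given $(i,h)$, write $h(p)=\sup(a_p,t_p)$ for $p\in R_i$. As $A$ is null, there is a unique $a$ that equals $a_p$ for all $p\in R_i$. Send $(i,h)$ to
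\[ \bigl(a,\ b\mapsto(i,\,p\mapsto t_p(b))\bigr)\in P_f(M'). \]
Let $r:M'\to M$ be the resulting coalgebra morphism. Give $I\times M$ the coalgebra structure $(i,\sup(a,t))\mapsto(a,\,b\mapsto(i,t(b)))$. The projection $I\times M\to M$ and the map $(i,w)\mapsto(i,{\rm const}_w)$ into $M'$ are both coalgebra morphisms. By finality, $r(i,{\rm const}_w)=w$. If $h\in M^{R_i}$ and $p\in R_i$, then $h={\rm const}_{h(p)}$, so $r(i,h)=h(p)$. Thus $r(i,-)$ is inverse to $M\to M^{R_i}$.

\emph{Construction of $W$.} Write $x\prec w$ if $w=\sup(a,t)$ and $x$ is a value of $t$. Let $\preceq$ be the reflexive transitive closure of $\prec$. Call $Z\subseteq M$ \emph{hereditary} if it is downward closed for $\preceq$, and \emph{progressive} if it contains $w$ whenever it contains all $x\prec w$. Let $\bf D$ be the preorder $(M,\preceq)$, with each $w$ covered by the family of all $x\prec w$. Axiom (C) holds, because $x\preceq w$ implies that $x=w$ or that $x\preceq x'\prec w$ for some $x'$. By Lemmas \ref{null} and \ref{iterate}, the closed, hereditary and progressive subobjects of $M$ are the subterminal sheaves for a site in $\bf E$. So there is a least one, $W$. It is null, being closed in $M$, and it is a $P_f$-algebra, being progressive.

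\emph{The algebra $W$ is initial.} Let $h:P_fY\to Y$ be an algebra with $Y$ null. An \emph{attempt on $w\in M$} is a function $e:\{x\mid x\preceq w\}\to Y$ satisfying
\[ e(\sup(a,t))=h(a,e\circ t) \]
throughout its domain. The attempts on $w$ form a null object, so the proposition that there is exactly one is closed. Hence
\[ Z=\{w\mid\text{every $x\preceq w$ has exactly one attempt $e_x$}\} \]
is closed and hereditary.

To see that $Z$ is progressive, suppose that it contains all $x\prec w$. Let $J$ be the object of those $x$ with $x\preceq x'\prec w$ for some $x'$. Attempts restrict to attempts, so $e(x)=e_x(x)$ defines the unique solution of the displayed equation on $J$. If $\sup(a,t)\preceq w$, then $t$ takes values in $J$. So $\sup(a,t)\mapsto h(a,e\circ t)$ is defined on all $x\preceq w$. It extends $e$, and it is the only attempt on $w$. Thus $w\in Z$.

It follows that $W\subseteq Z$, and $w\mapsto e_w(w)$ is an algebra morphism $W\to Y$. It is the only one: since $W$ is hereditary, any algebra morphism restricts to an attempt on each $w\in W$.
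\end{proof}

\begin{corollary}\label{largest}
Let $\bf E$ be a $\Pi W$-pretopos. The categories $\Sh_{\bf E}({\bf C})$ are $\Pi W$-pretoposes for all sites $\bf C$ if and only if they are pretoposes for all sites $\bf C$. In that case every $\Sh_{\bf E}({\bf C})$ has this property too. The $\Pi W$-pretoposes with this property therefore form the largest class of $\Pi W$-pretoposes that is stable under sheaves.
\end{corollary}
\begin{proof}
Categories of sheaves are locally cartesian closed, and a pretopos has an initial object. So the equivalence follows from Theorem \ref{wtypes}. By Lemmas \ref{null} and \ref{iterate}, every category of sheaves over $\Sh_{\bf E}({\bf C})$ is equivalent to one over $\bf E$. This proves stability, and maximality is then clear.
\end{proof}

\begin{remark}
The condition of Corollary \ref{largest} holds whenever every site has a left exact associated sheaf functor. It holds in all toposes with a natural number object, and under WISC by \cite{B12}. It also passes to products of categories. So it holds in the product of a topos without WISC \cite{Roberts} and a category of \cite{B12} that is not a topos, although this product is of neither kind. Note also that condition (1) of Theorem \ref{wtypes} holds if every site is set-presented, since one can then form the subobject of objects covered by the empty sieve. Thus statement (i) of the introduction, taken for all sites, implies (ii) without any choice.
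\end{remark}

\section{Long inductive definitions}\label{long}

It remains to show that the condition of Corollary \ref{largest} can fail. From here on we work in ZFC. Throughout this section, $\theta$ is an uncountable regular cardinal.

\subsection{A space with an open generic point}

Let $T=\theta^{\N}$, topologised as a product of discrete spaces. Let $X=T\cup\{\xi\}$, where $\xi$ is a new point and the nonempty open sets are the sets $O\cup\{\xi\}$ with $O\subseteq T$ open. Put ${\bf G}=\Sh(X)$, and let $u\subseteq1$ be the open set $\{\xi\}$. Taking the stalk $A\mapsto A_\xi$ is restriction to $u$, so it preserves limits, colimits and the $\Pi W$-structure. The sheaves for the closed site of $u$ are the objects $A$ with $A_\xi\cong1$, and we identify them with the sheaves on $T$.

\begin{lemma}\label{short}
Let $\kappa$ be an infinite regular cardinal, and let $f$ be a map in a slice ${\bf G}/I$ such that the fibres of $f_\xi$ have fewer than $\kappa$ elements. Then the initial chain of $P_f$ satisfies $W_\kappa=W_{\kappa+1}$.
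\end{lemma}
\begin{proof}
Let $M$ be the M-type. Say that $Y\subseteq M$ is \emph{determined at $\xi$} if a section $w$ of $M$ over a nonempty open set belongs to $Y$ as soon as $w_\xi\in Y_\xi$. Any union of such subobjects is determined at $\xi$.

If $Y$ is determined at $\xi$, then so is $P_fY$. Indeed, suppose that $w=\sup(a,t)$ has its germ in $(P_fY)_\xi$. For each section $b$ of $B_a$ over a nonempty open set, $t(b)_\xi=t_\xi(b_\xi)$ lies in $Y_\xi$. So $t(b)$ is a section of $Y$, and $w$ is a section of $P_fY$.

Hence every $W_\alpha$ is determined at $\xi$. The stalks $(W_\alpha)_\xi$ form the initial chain for $f_\xi$ in sets over $I_\xi$, which is stationary from $\kappa$ on by regularity.
\end{proof}

Covers of formal Baire space behave differently. The object of lists $L$ in $\bf G$ is a constant sheaf. A subobject $Z\subseteq L$ with $Z_\xi=L_\xi$ is the same as a family of open sets $Z(s)\subseteq T$ indexed by ordinary lists. In these terms, $(\partial Z)(s)$ is the interior of $\bigcap_nZ(sn)$.

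Let $g\in T$. Call $s=(s_1,\dots,s_k)$ \emph{live for $g$} if
\[ g(s_1)>g(s_2)>\dots>g(s_k)>0. \]
Its \emph{height} is then $g(s_k)$. The empty list is live and has height $\theta$. If $s$ is not live, let $n$ be the last entry of its shortest initial segment that is not live. We say that $s$ has \emph{type $0$} if $g(n)=0$, and \emph{type $1$} otherwise.

For $i=0,1$, let $V_i(s)$ be the set of $g$ for which $s$ is not live and has type $i$. These sets are clopen. They define monotone subobjects $V_0,V_1\subseteq L$, with full stalks at $\xi$, which are disjoint over $T$. Put
\[ Z_0=V_0\cup V_1,\qquad Z_{\alpha+1}=\partial Z_\alpha,\qquad Z_\gamma=\bigcup_{\alpha<\gamma}Z_\alpha\quad\text{for limit }\gamma. \]
If $Z$ is monotone, then $\partial Z$ is monotone and contains $Z$. So this is an increasing chain of monotone subobjects.

\begin{lemma}\label{bar}
\begin{enumerate}
\item $\partial V_i\subseteq V_i$ for $i=0,1$.
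\item If $Z_0\subseteq Z\subseteq L$ and $\partial Z\subseteq Z$, then $Z=L$.
\item For $\alpha<\theta$ we have $Z_\alpha\ne L$ and $Z_\alpha\ne Z_{\alpha+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A basic open set constrains only finitely many coordinates. So if $g\in(\partial Z)(s)$, there is an $n$ with the following property:
\begin{itemize}
\item[$(*)$] for every $\gamma<\theta$, some $g'\in Z(sn)$ agrees with $g$ on the entries of $s$ and has $g'(n)=\gamma$.
\end{itemize}

(1) Let $g\in(\partial V_i)(s)$, and suppose that $s$ is live for $g$. In $(*)$, the choice $\gamma=0$ gives a point of $V_0(sn)$, while $\gamma=1$ gives a point outside $V_0(sn)$. These cannot both lie in $V_i(sn)$. So $s$ is not live. It then has the same type as its extensions, which is $i$.

(2) We show by induction on $\gamma<\theta$ that, for every nonempty list $s$ with last entry $l$, the open set $\{g\mid g(l)=\gamma\}$ is contained in $Z(s)$. Take $g$ in this set and $n\in\N$. If $sn$ is not live, then $g\in Z_0(sn)$. Otherwise $g(n)<\gamma$, and $g\in Z(sn)$ by the induction hypothesis. So the open set lies in $(\partial Z)(s)\subseteq Z(s)$. Thus $Z(s)=T$ for all nonempty $s$, and then also for the empty list.

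(3) We show by induction on $\alpha<\theta$ that if $g\in Z_\alpha(s)$ and $s$ is live for $g$, then $s$ has height at most $\alpha$. Only the successor step needs an argument. Suppose that $g\in(\partial Z_\alpha)(s)$ and that $s$ is live of height greater than $\alpha+1$. By $(*)$ with $\gamma=\alpha+1$, there is $g'\in Z_\alpha(sn)$ for which $sn$ is live of height $\alpha+1$. This contradicts the induction hypothesis. As the empty list has height $\theta$, we get $Z_\alpha\neq L$, and (2) gives $Z_\alpha\ne Z_{\alpha+1}$.
\end{proof}

\subsection{A Yoneda embedding}

Fix a strong limit cardinal $\mu$ of cofinality greater than $2^\theta$. Let ${\bf K}\subseteq{\bf G}$ be the essentially small full subcategory of sheaves with fewer than $\mu$ sections in all. As $X$ has at most $2^\theta$ open sets, $\bf K$ is closed under countable limits, subobjects, quotients, $\Pi$ and sums of fewer than $\theta$ objects. It is therefore closed under M-types and W-types, also in slices.

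Declare a sieve in $\bf K$ to be covering if it contains a family of fewer than $\theta$ maps that is epimorphic in $\bf G$. This is a Grothendieck topology, since $\theta$ is regular. It is subcanonical, since epimorphic families in $\bf G$ are effective. Let $\bf H$ be its topos of sheaves and $\y:{\bf K}\to{\bf H}$ the Yoneda embedding. Objects isomorphic to some $\y A$ are called \emph{representable}.

\begin{lemma}\label{yoneda}
\begin{enumerate}
\item The functor $\y$ preserves finite limits, $\Pi$, images and quotients of equivalence relations, as well as sums and unions of fewer than $\theta$ objects. In particular it preserves $N$ and $L$.
\item It preserves the W-type of any map in a slice ${\bf K}/I$ that satisfies the hypothesis of Lemma \ref{short} for some $\kappa<\theta$.
\item Any map from a representable to the union of an increasing chain of subobjects $(Y_\alpha)_{\alpha<\theta}$ factors through some $Y_\alpha$.
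\item If the pullbacks of $Y\to\y A$ along the members of a covering family of $A$ are representable, then so is $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Yoneda embedding of a subcanonical site preserves finite limits and $\Pi$. It also sends covering families, including the empty cover of $0$, to epimorphic families. The other constructions are characterised in a topos by finite limits and such families.

(2) By (1), $\y$ carries the initial chain of $P_f$, up to stage $\kappa+1$, to that of $P_{\y f}$. Now use Lemma \ref{short}.

(3) The map factors through members of the chain after restriction to a covering family. We may take this family to have fewer than $\theta$ members, so the indices involved are bounded below $\theta$.

(4) Taking the sum of a covering family of size less than $\theta$, we may assume that it is a single epi $A'\to A$. Let $\y B'$ be the pullback of $Y$ along it. Then $\y B'\to Y$ is epi, and its kernel pair is $\y B'\times_{\y A}\y A'\cong\y(B'\times_AA')$. This comes from an equivalence relation on $B'$ in $\bf K$, whose quotient represents $Y$ by (1).
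\end{proof}

\begin{lemma}\label{cut}
The subobject $Z^\infty=\bigcup_{\alpha<\theta}\y Z_\alpha$ of $\y L$ is monotone, contains $\y Z_0$ and satisfies $\partial Z^\infty\subseteq Z^\infty$. It is not all of $\y L$.
\end{lemma}
\begin{proof}
The first two claims are clear. Suppose that $s:\y A\to\y L$ factors through $\partial Z^\infty$. Then the map $\y(A\times N)\cong\y A\times N\to\y L$ sending $(x,n)$ to $s(x)n$ factors through $Z^\infty$. By Lemma \ref{yoneda}(3) it factors through some $\y Z_\alpha$, and so $s$ factors through $\y Z_{\alpha+1}$. Finally, if $Z^\infty=\y L$, the same lemma gives $Z_\alpha=L$ for some $\alpha<\theta$, contrary to Lemma \ref{bar}(3).
\end{proof}

\section{Failure of stability under sheaves}

\subsection{$\Pi W$-pretoposes}

For each $m\in\N$, choose cardinals $\theta_m,\mu_m$ as in Section \ref{long}, and let ${\bf H}_m$ be the resulting topos. The objects $\y u$, $\y V_0$ and $\y V_1$ of the toposes ${\bf H}_m$ define objects of the product $\prod_m{\bf H}_m$, which we denote again by $u$, $V_0$ and $V_1$. Both of our examples are instances of the following proposition.

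\begin{proposition}\label{criterion}
Let $\bf E$ be a full subcategory of $\prod_m{\bf H}_m$ such that:
\begin{itemize}
\item[E1] $\bf E$ is closed under the $\Pi W$-structure and contains $u$, $V_0$ and $V_1$;
\item[E2] every object of $\bf E$ has at least one representable component;
\item[E3] $\bf E$ is closed under replacing one component of an object by a subobject.
\end{itemize}
Then $\bf E$ is a $\Pi W$-pretopos, and the following hold in it.
\begin{itemize}
\item[(a)] Two subterminal sheaves over formal Baire space have no join. Hence these sheaves do not form a pretopos, their inclusion into presheaves has no left adjoint, and formal Baire space is not set-presented.
\item[(b)] For some site, the category of sheaves has no initial object.
\item[(c)] In the sheaves for the closed site of $u$, the polynomial functor $Y\mapsto1+Y^N$ has no initial algebra.
\end{itemize}
\end{proposition}
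\begin{proof}
The $\Pi W$-structure of $\bf E$ is computed componentwise.

(a) By Lemma \ref{bar}(1), $V_0$ and $V_1$ are subterminal sheaves. Let $Z$ be any subterminal sheaf containing both. By E2, one of its components is of the form $\y Z'$. Here $Z_0\subseteq Z'\subseteq L$ and $\partial Z'\subseteq Z'$, so $Z'=L$ by Lemma \ref{bar}(2). Replace this component by $Z^\infty$. By E3 and Lemma \ref{cut}, the result is a strictly smaller subterminal sheaf in $\bf E$ that still contains $V_0$ and $V_1$. So there is no join.

Subobjects in a pretopos have binary joins. A left adjoint to the inclusion would preserve finite products, because the sheaves form an exponential ideal. It would therefore preserve subterminal objects, and send $V_0\cup V_1$ to the join. A set-presentation would also give the join, namely the subobject of those $s$ that have a basic cover contained in $V_0\cup V_1$.

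(b) Add to formal Baire space the empty family as a cover of each $s\in V_0\cup V_1$. Axiom (C) still holds, by monotonicity. The subterminal sheaves for the new site are the old ones that contain $V_0\cup V_1$. By (a) there is no least one, so there is no initial sheaf.

(c) The functor in question is $P_f$, where $f$ is the sheafification of a constant map $N\to1+1$. Each component of $f$ is the image under $\y$ of the corresponding map of sheaves on $T$, which we also call $f$.

Suppose that there is an initial algebra. By E2, one of its components is of the form $\y W$. Then $W$ is a fixed point of $P_f$ in $\Sh(T)$. Let $W_\alpha\subseteq W$ be the initial chain, computed in $\Sh(T)$, and put
\[ W^\infty=\bigcup_{\alpha<\theta}\y W_\alpha\subseteq\y W. \]
This contains $\y W\times\y u$, so it is a sheaf for the closed site. It is also a subalgebra. Indeed, a map from a representable to $P_{\y f}(W^\infty)$ consists of a map into the codomain of $\y f$ and a map to $W^\infty$ from the pullback of $\y f$ along it. That pullback is representable, so the second map factors through some $\y W_\alpha$. The original map then lands in $\y W_{\alpha+1}$.

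An initial algebra has no proper subalgebras, so E3 gives $W^\infty=\y W$. By Lemma \ref{yoneda}(3), $W=W_\alpha$ for some $\alpha<\theta$. Thus the initial chain of $P_f$ in $\Sh(T)$ becomes stationary before $\theta$.

We now compute that chain inside the M-type $M$ of $f$ in $\Sh(T)$, writing $M_\alpha$ for its stages. Over $T$, the subobject $Z_0\subseteq L$ is complemented. So $L$ becomes a coalgebra by sending $s\in Z_0$ to the element of $1$, and any other $s$ to $(sn)_{n\in N}$. The induced map $t:L\to M$ satisfies
\[ t^{-1}(P_fY)=Z_0\cup\partial(t^{-1}Y)\qquad\text{for }Y\subseteq M. \]
By induction, $t^{-1}(M_{1+\alpha})=Z_\alpha$ over $T$. By Lemma \ref{bar}(3), the chain is strictly increasing below $\theta$, a contradiction.
\end{proof}

\begin{theorem}\label{main1}
There is a $\Pi W$-pretopos in which {\rm (a)}, {\rm (b)} and {\rm (c)} of Proposition \ref{criterion} hold. In particular, $\Pi W$-pretoposes are not stable under sheaves, even for set-presented formal spaces.
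\end{theorem}
\begin{proof}
Let $\lambda=\beth_\omega$. Use $\theta=\lambda^+$ and the same $\mu$ for every $m$, so that all ${\bf H}_m$ equal $\bf H$. Let ${\bf F}\subseteq{\bf K}$ consist of the sheaves $A$ with $|A_\xi|<\lambda$. The stalk functor preserves the $\Pi W$-structure and $\lambda$ is an uncountable strong limit cardinal, so $\bf F$ is closed under that structure. Every map in $\bf F$ satisfies the hypothesis of Lemma \ref{short} for some $\kappa<\lambda$. Hence $\y:{\bf F}\to{\bf H}$ preserves the whole $\Pi W$-structure, by Lemma \ref{yoneda}.

Let $\bf E$ be the full subcategory of ${\bf H}^{\N}$ on the sequences in which all but finitely many components are represented by objects of $\bf F$. Since $\y$ is full and $u,V_0,V_1$ lie in $\bf F$, condition E1 holds. Conditions E2 and E3 are clear.
\end{proof}

\begin{remark}
Part (c) shows that the assertion about W-types in \cite[Corollary 5.1]{B05} fails without further hypotheses. It also shows that the quantification over all sites in Theorem \ref{wtypes} and Corollary \ref{largest} is needed, for the sheaves on a closed site always form a pretopos.
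\end{remark}

\subsection{Stratified pseudotoposes}\label{strat}

To obtain universes we need classes of small maps in $\bf H$ that keep the stalks at $\xi$ below $\theta$. Suppose that $\kappa<\theta<\nu<\mu$ are inaccessible. Let $S(\kappa,\nu)$ be the class of $\nu$-small maps $f$ in $\bf G$ such that the fibres of $f_\xi$ have fewer than $\kappa$ elements.

\begin{lemma}\label{mixed}
$S(\kappa,\nu)$ is a local class of small maps in $\bf G$. It has a universal map $\pi:E\to U$ in $\bf K$ such that $|U_\xi|=\kappa$ and $U$ has at most $\nu$ sections.
\end{lemma}
\begin{proof}
Locality and S1--S5 hold for each of the two defining conditions, by Lemma \ref{nusmall} and because the stalk functor preserves all the structure involved.

For a cardinal $k<\kappa$, consider the triples $(O,B,e)$, where $O\subseteq X$ is a nonempty open set, $B\to O$ is $\nu$-small, and $e$ is a bijection $B_\xi\cong k$. Choose one from each isomorphism class; there are at most $\nu$ classes. Viewing sheaves as \'etale spaces, glue the chosen spaces $O$ along their common open point $\xi$ to get $U_k$. Glue the spaces $B$ along their fibres over $\xi$, using the bijections $e$, to get $E_k$. The map $E_k\to U_k$ restricts to $B\to O$ over each piece $O$, and $(U_k)_\xi$ is a singleton.

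Let $\pi$ be the sum of these maps over $k<\kappa$. It belongs to the class by locality, and it has the stated size. The codomain of any map in the class is covered by sections over nonempty open sets, and the pullback along each of these is one of the maps $B\to O$. So $\pi$ is universal.
\end{proof}

Let $\widehat S(\kappa,\nu)$ be the class of maps in $\bf H$ whose pullback along every map from a representable is of the form $\y f$, with $f$ a map of $\bf K$ belonging to $S(\kappa,\nu)$.

\begin{lemma}\label{transfer}
$\widehat S(\kappa,\nu)$ is a class of small maps in $\bf H$, with universal map $\y\pi$.
\end{lemma}
\begin{proof}
Write $S$ and $\widehat S$ for the two classes. Axiom S1 is clear. Suppose that the pullbacks of $g$ along an epimorphic family lie in $\widehat S$. A map from $\y A$ to the codomain of $g$ lifts to members of this family after restriction to a cover of $A$. By Lemma \ref{yoneda}(4), the pullback of $g$ to $\y A$ is of the form $\y f$, and $f\in S$ because $S$ is local. So $\widehat S$ is local, which gives S2 and S3.

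For S4, let $f\in\widehat S$. If $g$ or $fg$ lies in $\widehat S$, then the pullback of the triangle $f,g,fg$ to any representable over the codomain of $f$ comes from $\bf K$. There S4 for $S$ shows that all three sides lie in $S$. This gives $fg\in\widehat S$. It also gives $g\in\widehat S$, because a map from a representable to the domain of $f$ factors through such a pullback of that domain.

For S5, the $\Pi W$-structure commutes with pullback, so we may work over a representable $\y A$. There it is the image under $\y$ of the $\Pi W$-structure of $S_A$, by Lemma \ref{yoneda}(1) and (2); here we use $\kappa<\theta$.

For S6, the map $\y\pi$ lies in $\widehat S$. A map in $\widehat S$ is locally of the form $\y f$ with $f\in S$. The epi (\ref{cover}) for $f$ lies in $\bf K$ and is preserved by $\y$. So every map in $\widehat S$ is locally a pullback of $\y\pi$.
\end{proof}

\begin{theorem}\label{main2}
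If there are infinitely many inaccessible cardinals, then there is a stratified pseudotopos in which {\rm (a)}, {\rm (b)} and {\rm (c)} of Proposition \ref{criterion} hold. In particular, the sheaves for an internal site in a stratified pseudotopos need not form a pretopos.
\end{theorem}
\begin{proof}
Let $\kappa_0<\kappa_1<\cdots$ be inaccessible. Put $\theta_m=\kappa_m$ and $\mu_m=\kappa_{2m+1}$, so that the site of ${\bf H}_m$ has a skeleton of size at most $\kappa_{2m+1}$. Define classes of small maps in ${\bf H}_m$ by
\[
S_{m,n}=\begin{cases}
\widehat S(\kappa_n,\kappa_{m+n+1})&\text{if }n<m,\\
\text{the $\kappa_{m+n+2}$-small maps}&\text{if }n\ge m,
\end{cases}
\]
with the universal maps of Lemmas \ref{transfer} and \ref{nusmall}.

We claim that $S_{m,n}\subseteq S_{m,n+1}$, and that the universal map of $S_{m,n}$ has $S_{m,n+1}$-small codomain. For $n+1<m$ this follows from the size bounds in Lemma \ref{mixed}. For $n\ge m$ it follows from Lemma \ref{nusmall}. For $n+1=m$ it holds because the hom-sets of the site have fewer than $\mu_m$ elements.

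The products $S_n=\prod_mS_{m,n}$ thus form an increasing sequence of classes of small maps in $\prod_m{\bf H}_m$, and each has a universal map with $S_{n+1}$-small codomain. Let $\bf E$ be the full subcategory of objects that are $S_n$-small for some $n$.

By S5, $\bf E$ is closed under the $\Pi W$-structure. The objects $u,V_0,V_1$ are $S_0$-small, so E1 holds. The $m$-th component of an $S_n$-small object is representable for all $m>n$, so E2 holds. For $n\ge m$, every subobject of an $S_{m,n}$-small object is $S_{m,n}$-small, so E3 holds. Proposition \ref{criterion} therefore applies.

It remains to check that the classes $S_n$ stratify $\bf E$. By S4, every map of $\bf E$ lies in some $S_n$, and every map in $S_n$ with codomain in $\bf E$ has its domain in $\bf E$. The inclusion of $\bf E$ preserves pullbacks, finite sums and epis, so the restrictions of the $S_n$ to $\bf E$ satisfy S1--S5. The universal maps lie in $\bf E$, and so do the epis (\ref{cover}) for maps in $\bf E$. Hence S6 holds as well.
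\end{proof}

\end{document}
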